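# Radiative fusion of slow vortex light bullets in a cubic-quintic nonlinear medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that two slow coaxial vortex bullets in a three-dimensional cubic-quintic medium merge. We prove that fusion is permanent below a positive critical velocity, uniformly in the initial distance. Every such collision radiates a fixed amount of mass, a bound core remains for all later times, and no bullet escapes. The theorem holds for almost every mass in an explicit interval above the binding threshold, for charge zero and for all large charges. For the other charges it holds under one linear nondegeneracy condition.

*Keywords:* NLS equation, vortex bullet, soliton fusion

## 1. Introduction

A focusing cubic and a defocusing quintic nonlinearity together support three-dimensional light bullets. The non-spinning ones are well understood [2, 3]. Stable spinning bullets were found numerically in [4], and vortex minimizers were constructed for a related nonlinearity in [5]. Adhikari [1] simulated coaxial collisions of vortex bullets. He found quasi-elastic passage at high velocity and coalescence at low velocity. Coalescence of planar solitons is studied numerically in [6].

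Rigorous collision theory treats fast collisions [7], solitons of very different sizes [8], and slow collisions in which the solitons stay apart [9, 10]. Two-solitons with zero speed at infinity were constructed in [11]. We know of no earlier proof of fusion for the cubic-quintic equation. Conservation laws do not suffice, because a pair arriving from far away has enough energy to separate again. One must show that the collision radiates a definite amount, and during the collision there is no small parameter.

In this Letter we prove such a lower bound. If it failed, a limit of slow collisions would arrive from infinity at zero speed and never radiate. We show that the exponential tail of a non-radiating solution is analytic in a half-plane of complex time. Continuing the incoming logarithmic trajectory then forces an outgoing tail larger than any available bullet can carry.

The study of a threshold solution is modelled on [12]. We also use Neishtadt's iteration [13], localized momenta [14], the frequency splitting for exponential weights of [15], and an interaction Morawetz argument [16].

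Section 2 states the theorem and the properties of a single bullet. Section 3 contains the collision analysis, and Section 4 summarizes the result and its limits.

## 2. Nonlinear Schrödinger equation: variational setting and main result

We write $t$ for the propagation variable, $x=(x_1,x_2,z)$, and $(r,\varphi)$ for polar coordinates in $(x_1,x_2)$. The equation is

$$iu_t+\Delta u+N(u)=0,\qquad N(u)=Vu,\quad V=|u|^2-|u|^4. \tag{1}$$

The model of [1], with coefficients $p,q$ and unit norm, rescales to (1) with mass $\|u\|_2^2=2\sqrt2\,p^2/\sqrt q$. Put $\langle u,u'\rangle=\mathrm{Re}\int u\bar u'$ and

$$E(u)=\tfrac12\|\nabla u\|_2^2-\tfrac14\|u\|_4^4+\tfrac16\|u\|_6^6,\qquad K(u)=\|\nabla u\|_2^2-\tfrac34\|u\|_4^4+\|u\|_6^6 .$$

By [17], every $H^1$ datum has a unique global solution, which conserves mass and energy. Its $H^1$ Strichartz norms on unit time intervals are bounded in terms of $\|u(0)\|_{H^1}$. Hence $N(u)$ is bounded in $L^1\cap L^{6/5}$ at each time and in $L^2_{t,x}$ on unit intervals. Moreover, $H^2$ regularity persists and weak $H^1$ limits of solutions are solutions.

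The *radiation field* $u_+$ is the weak limit of $e^{-it\Delta}u(t)$ as $t\to+\infty$ (cf. [18]). For Schwartz $\phi$,

$$\langle u_+,\phi\rangle=\langle u(0),\phi\rangle+\int_0^\infty\langle iN(u),e^{is\Delta}\phi\rangle\,ds. \tag{2}$$

The integrand is $O(s^{-3/2})$. Thus $u_+$ exists and depends weakly continuously on $u(0)$.

Let $X_L$ consist of the $H^1$ functions $e^{iL\varphi}\phi(r,z)$, for an integer $L\ge0$. The planar Sobolev inequality applied to $\sqrt r\,|u|$ gives

$$\|u\|_{L^s(r>\rho)}\lesssim\rho^{1/s-1/2}\|u\|_{H^1},\qquad \rho\ge1,\quad 2\le s<\infty. \tag{3}$$

Let $e(m)$ be the infimum of $E$ in $X_L$ at mass $m$. By dilation, $e$ is an infimum of functions $c\,m^{1/3}+c'm$ with $c>0$, so it is concave. It vanishes on an interval $[0,M_L]$, $0<M_L<\infty$, and is negative beyond it. In particular $e(m)\ge(m/M)e(M)$ for $m\le M$.

Put $m_*=4M_L/(3\sqrt3)$. As in [2], apply $E\ge0$ to $\alpha u(x/\lambda)$, with $\alpha^4\lambda^2=3$ and mass $M_L$. This gives

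$$\|\nabla u\|_2^2+\|u\|_6^6\ge\tfrac34\big(m_*/\|u\|_2^2\big)^{1/2}\|u\|_4^4,\qquad u\in X_L. \tag{4}$$

Standing waves have $K=0$, so every nonzero one has mass at least $m_*$.

For $M>M_L$, concentration compactness gives a nonempty set of minimizers, compact modulo phase and axial translation. By the maximum principle and reflection, each is, up to these symmetries, $Q=fe^{iL\varphi}$ with $f$ even in $z$ and $0<f\le1$ off the axis. It solves $(\omega-\Delta)Q=N(Q)$ with $4\omega M=\|Q\|_4^4$. The operator

$$L_+=-\Delta+L^2/r^2+\omega-3f^2+5f^4$$

on real axisymmetric functions is nonnegative on $f^\perp$.

Call $M$ *regular* if $e$ is twice differentiable at $M$, and no minimizer of mass $M$ admits a nonzero $z$-even $\psi$ with $L_+\psi=0$ and $\psi\perp f$.

**Theorem.** *Let $M$ be regular and*

$$M_L<M<\Big(\frac12+\frac4{3\sqrt3}\Big)M_L\approx1.27\,M_L .$$

*There are a minimizer $Q$ of mass $M$, with frequency $\omega=\mu^2$, and constants $v_c,\delta,\rho_0>0$ with the following property. For all $0<v\le v_c$ and all $D\ge\mu^{-1}\log(1/v)$, the solution with*

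$$u(0)=e^{-iv(z-D)}Q(x-De_z)+e^{iv(z+D)}Q(x+De_z)$$

*satisfies:*

1. $\|u_+\|_2^2\ge\delta$;
2. $\liminf_{t\to\infty}\int_{|x|<\rho_0}|u(t)|^2\ge\delta$;
3. *if $t_k\to\infty$ and $|z_k|\to\infty$, every weak limit of $u(t_k,\cdot+z_ke_z)$ has mass below $m_*$, too little for any standing wave.*

*For $L=0$ and for all sufficiently large $L$, almost every $M$ in this interval is regular.*

**Proof of the last assertion.** A concave function is twice differentiable almost everywhere. By [3, Theorem 2], in every dimension $d\ge2$ a positive decaying solution of $-\Delta\phi+\Omega\phi=\phi^3-\phi^5$, $\Omega>0$, is unique up to translation and radially decreasing. The kernel of its linearization is spanned by its partial derivatives. This settles $L=0$.

Suppose that a forbidden $\psi$ exists along a sequence $L\to\infty$. A fixed planar profile of negative energy, placed at radius $CL$, shows that $M\lesssim L$.

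First, $\omega\gtrsim1$. Indeed $K(Q)=0$ and $E(Q)<0$ give $\|f\|_6^6>\frac38\|f\|_4^4$ and $\|\nabla Q\|_2^2\le\|f\|_4^4$. Therefore $\int_{f>1/2}f^4\ge\frac18\|f\|_4^4$. Applying (4) to $(f-\frac14)_+e^{iL\varphi}$ gives $M_L\lesssim\|(f-\frac14)_+\|_2^2\lesssim\|f\|_4^4=4\omega M$.

At a local maximum of $f$ we have $L^2/r^2+\omega\le f^2-f^4\le\frac14$. So it lies at a radius $r_L\ge2L$, and there $f\gtrsim1$. Translates about it converge along a subsequence to a planar solution $\phi(s,z)$, $s=r-r_L$, which is in $L^2$ because $M\lesssim L$. The same bound gives $r_L\lesssim L$, so $\Lambda=\lim L^2/r_L^2>0$.

Each such limit contributes a negative direction to $L_+$, since its zero mode $\phi_s$ changes sign. As $L_+$ has at most one negative direction, all local maxima lie within bounded distance of $(r_L,0)$. Hence $f$ is uniformly small outside a large disc. Normalize $\sup|\psi|=1$. By comparison, $f$ and $\psi$ decay exponentially away from $(r_L,0)$, uniformly in $L$, with an extra factor $r^2$ near the axis. Thus $\psi$ converges to a nonzero multiple of $\phi_s$.

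Multiplying the equation for $f$ by $f_r$ gives the first identity below. Pairing $L_+f_r=2L^2f/r^3-f_r/r^2$ with $\psi$, and using $\psi\perp f$, gives the second. Both use the measure $dr\,dz$:

$$\int\frac{f_r^2}r=L^2\!\int\frac{f^2}{r^3},\qquad \int\frac{\psi f_r}r=2L^2\!\int\psi f\,(r^{-3}-r_L^{-3})\,r .$$

After multiplication by $r_L$, their limits are $\int\phi_s^2=\Lambda\int\phi^2$ and $\int\phi_s^2=3\Lambda\int\phi^2$. This is a contradiction. ∎

**Properties of the bullet.** From now on $M$ is as in the theorem. All minimizers have frequency $\omega=-2e'(M)$. Set $S=E+\frac\omega2\|\cdot\|_2^2$, and fix $m_1$ with $M-M_L/2<m_1<m_*$.

*Coercivity.* If $L_+\psi=cf$ with $\psi$ even and $\psi\perp f$, then $\psi=0$. For $c=0$ this is regularity. For $c\ne0$, the profile $f+\sigma(f+k\psi)$ has mass $M+2\sigma M+O(\sigma^2)$ and action

$$S(Q)+\sigma^2\big(kcM+\tfrac12\langle L_+f,f\rangle\big)+O(\sigma^3).$$

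Since $k$ is arbitrary, this contradicts twice differentiability of $e$.

The implicit function theorem now gives a family $Q_m$ of even standing waves, of mass $M+m$ and frequency $\omega(m)$. It also shows that the minimizers are isolated modulo symmetries, hence finite in number.

On odd functions $L_+\ge0$, so $\partial_zf$ is the simple Dirichlet ground state in $z>0$. The operator governing imaginary perturbations is nonnegative with kernel spanned by $f$. Therefore

$$\langle S''(Q)h,h\rangle\gtrsim\|h\|_{H^1}^2\quad\text{if } h\in X_L,\quad h\perp Q,\ i\partial_mQ_m|_{m=0},\ i\partial_zQ,\ zQ. \tag{5}$$

*Tails.* Regard $\tilde f=r^{-L}f$ as a function on $\mathbb R^{2L+3}$. It satisfies $\tilde f=\mathcal G*(V\tilde f)$, where $\mathcal G\sim c|x|^{-1-L}e^{-\mu|x|}$ is the Green function of $\omega-\Delta$.

On continuous functions with weight $e^{3\mu|x|/4}$, this equation is polynomial in $\tilde f$ and holomorphic in $\omega$. So the family is holomorphic in $m$. Axial translation solves the holomorphic Banach-space ODE $\partial_z\tilde f=\partial_z\mathcal G*(V\tilde f)$, so it extends to small complex shifts $\eta$.

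Put $G(y)=y^{-1-L}e^{-2\mu y}$. One more convolution gives

$$|Q_m(x+\eta e_z)|\lesssim r^L\langle x\rangle^{-1-L}e^{-(\mu-C|m|)|x|},\qquad \frac{Q(x+2ye_z)}{G(y)}\to c\,r^Le^{iL\varphi-\mu z} \tag{6}$$

for small complex $m,\eta$ and as $y\to\infty$. Here $c>0$ because $V\ge0$.

*Choice of $Q$.* Define the tail amplitude

$$A_Q(\zeta)=\int N(Q)\,e^{x_1\sqrt{\omega+\zeta^2}-i\zeta z}\,dx .$$

It is continuous near $0$, and $A_Q(0)>0$ since the angular integral is $2\pi I_L(\mu r)$. There are finitely many minimizers. We can therefore choose one of them, $Q$, and an interval $J\subset(-\mu/2,0)$ on which $|A_Q|>0$ and $|A_Q|\ge|A_{Q'}|$ for every minimizer $Q'$.

## 3. Analytical results

Let $u_j$ be solutions as in the theorem with $v_j\to0$. Sections 3.1–3.3 show that $\|(u_j)_+\|_2\to0$ is impossible, which proves statement 1. All solutions are even in $z$.

### 3.1 The incoming pair

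For $0.9\mu<\kappa<\mu$ put

$$k(\zeta)=\big(\kappa^2+\min(\zeta^2,\omega/4)\big)^{1/2},\qquad \|\phi\|_\kappa=\|e^{k(D_z)r}(\omega-\Delta)\phi\|_2 .$$

Since $k^2\le\omega+\zeta^2-(\omega-\kappa^2)$, the operators $(\omega-\Delta)^{-1}$ and $\nabla(\omega-\Delta)^{-1}$ are bounded for the weight $e^{k(D_z)r}$. Also

$$\|e^{\kappa\langle r\rangle}\phi\|_{H^2}\lesssim\|\phi\|_\kappa\lesssim\|e^{6\mu\langle r\rangle/5}\phi\|_{H^2},$$

so $\|\cdot\|_\kappa$ is an algebra norm, up to a constant.

**Proposition 1.** *After time translations, a subsequence of $u_j$ converges weakly to a solution $u$ of mass $2M$ and energy $2e(M)$ with these properties.*

*(a) As $t\to-\infty$,*

$$u(t)-e^{i\omega t+i\theta_\infty}\big[Q(\cdot-y(t)e_z)+Q(\cdot+y(t)e_z)\big]\to0\ \text{ in }H^1,\qquad \dot y=-\frac{1+o(1)}{\mu|t|}.$$

*(b) For each $\kappa$ there are $\gamma,C>0$ such that, for $t\le0$, $u(t)$ lies within $Ce^{-\gamma|t|}$ in $H^1$ of a function with $\|\cdot\|_\kappa\le C$.*

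**Proof.** For $a=(\theta,m,y,w)$ put

$$R_+=e^{i\theta-iw(z-y)}Q_m(x-ye_z).$$

Let $R_-$ be its reflection in $z$, and $R=R_++R_-$. Write

$$\nu=|w|+\sqrt{G(y)},\qquad g=\nu\sqrt{G(y)}\le\nu^2 .$$

We take $y$ large, $\nu$ small and $|m|\le\nu$. The symbol $o(1)$ refers to this regime, and $\partial R$ denotes the differential in $a$. Considering $\nu y\le1$ and $\nu y>1$ separately shows that $Ge^{C\nu y}\lesssim g$.

*Step 1: an almost invariant manifold.* The function $e^{-i\omega t}u_j$ evolves by the vector field $-iS'$. With $X^0=(w^2+\omega(m)-\omega,\,0,\,-2w,\,0)$,

$$-iS'(R)-\partial R\,X^0=I:=i\big(N(R)-N(R_+)-N(R_-)\big).$$

Identify $\mathbb C$ with $\mathbb R^2$ and complexify; the dependence on $\theta$ is by rotation. The equation

$$\big(\omega(m)-\partial_1^2-\partial_2^2-(\partial_z+iw)^2\big)R_+=N(R_+)$$

shows that $R$ is holomorphic and bounded in $\|\cdot\|_\kappa$ on complex neighbourhoods of fixed size.

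About a real point consider the polydisc with radius $c_0$ in $y$ and radii $c_0\nu$ in $m,w$. Use (6), together with $|x+2ye_z|\ge2y+z$ and $2|x|-|z|-\frac65r\ge\frac25|x|$. On the polydisc this gives

$$\|e^{6\mu r/5}I\|_2\lesssim Ge^{C\nu y}\lesssim g .$$

Define $\mathcal L(\varepsilon,Y)=-iS''(R)\varepsilon-\partial R\,Y$ on pairs with $\langle\varepsilon,i\partial_kR\rangle=0$ for all four parameters. For real $a$, localization to $z>0$ and $z<0$ transfers (5) to $S''(R)$ under these constraints. So $\mathcal L$ is invertible by Lax–Milgram.

Solving for $(\omega-\Delta)\varepsilon$, and using that $e^{6\mu r/5}|R|^2$ is bounded, gives

$$\|\varepsilon\|_\kappa+|Y|\lesssim\|e^{k(D_z)r}\mathcal L(\varepsilon,Y)\|_2 .$$

For small $c_0$ this extends to the polydisc by a Neumann series, with the constraints appended to $\mathcal L$.

Start from $(\varepsilon_0,Y_0)=0$ and set

$$U_l=R+\varepsilon_l,\quad X_l=X^0+Y_l,\quad Z_l=-iS'(U_l)-\partial U_l\,X_l,$$
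$$(\varepsilon_{l+1},Y_{l+1})=(\varepsilon_l,Y_l)-\mathcal L^{-1}Z_l .$$

For $l\ge1$ we have $Z_l=B_l-B_{l-1}$, where

$$B_l=i\big(N(R+\varepsilon_l)-N(R)-N'(R)\varepsilon_l\big)-\partial\varepsilon_l\,X_l .$$

Fix $n\ge1$, and shrink the radii by the fraction $1/(2n)$ at each step. While $\|\varepsilon_l\|_\kappa+|Y_l|\lesssim g$, each component of $X_l$, divided by the corresponding radius, is $O(\nu)$. Cauchy's estimates therefore show that each step multiplies the bound for $Z_l$ by at most $C_0n\nu$. If $C_0n\nu\le\frac12$, summing the geometric series closes the induction:

$$\|\varepsilon_n\|_\kappa+|Y_n|\lesssim g,\qquad \|Z_n\|_\kappa\lesssim\bar Z:=g(C_0n\nu)^n\lesssim g\nu . \tag{7}$$

Each derivative in $a$ costs at most a factor $C/\nu$. In particular $\partial\varepsilon_n=O(\sqrt G)$ and $\partial^2\varepsilon_n=O(1)$. We now drop the index $n$.

To find the force, pair $I+\mathcal L(\varepsilon,Y)=O(g\nu)$ with $i\partial_yR$. We have $S''(R)\partial_yR=O(\nu)$ and $\langle\partial_wR,i\partial_yR\rangle=-M+o(1)$, and the other such pairings are $o(1)$. Hence $MY_w=-\langle I,i\partial_yR\rangle+o(g)$.

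If $\nu y$ is small, (6) gives

$$-\langle I,i\partial_yR\rangle\sim2\langle Q(\cdot+2ye_z),\partial_zN(Q)\rangle\sim2c\mu G\int r^Le^{-\mu z}Vf\,dx .$$

If $\nu y$ is bounded below, both $G$ and $Ge^{C\nu y}$ are $o(g)$. In all cases

$$Y_w=\beta G+o(g),\qquad\beta>0. \tag{8}$$

*Step 2: the solution follows the manifold.* The matrix $\langle\partial_lU,i\partial_kU\rangle$ is uniformly invertible. We can therefore write

$$e^{-i\omega t}u_j=U(a(t))+h,\qquad\langle h,i\partial_kU\rangle=0 .$$

Initially $a=(0,0,D,v)+O(g)$ and $\|h\|\lesssim g$, where $\|h\|$ is the $H^1$ norm. We use the bootstrap assumptions

$$c_1\sqrt G\le w\le C_1(v+\sqrt G),\qquad |m|\le\nu,\qquad\|h\|^2\le\nu G,$$

with $c_1$ small and $C_1$ large. They hold initially since $v\ge e^{-\mu D}$.

Put $b=\dot a-X$ and $q=N(U+h)-N(U)-N'(U)h$. Then

$$h_t=-i\big(S''(U)h-q\big)+Z-\partial U\,b .$$

Differentiate $S'(U)=i(\partial U\,X+Z)$ in $a$ and use orthogonality. This gives

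$$\langle S''(U)h,\partial_kU\rangle=\langle h,\,i\,\partial(\partial_kU)X+i\partial_kZ\rangle=O(\nu\|h\|).$$

Differentiating the orthogonality conditions in time now yields

$$\sum_lb_l\big(\langle\partial_lU,i\partial_kU\rangle-\langle h,i\partial_k\partial_lU\rangle\big)=\langle Z,i\partial_kU\rangle-\langle h,i\partial_kZ\rangle+\langle q,\partial_kU\rangle .$$

Hence $|b|\lesssim\bar Z+\|h\|^2=o(g)$. By (8),

$$\dot y=-2w+O(g),\qquad\dot w=\beta G+o(g).$$

At $w=c_1\sqrt G$, the derivative of $w-c_1\sqrt G$ is $(\beta-2\mu c_1^2+o(1))G>0$. So the lower bound on $w$ persists, $\nu\asymp w$, and $y$ decreases. Integrating $d(w^2)/dy=-\beta G+o(g)$ gives

$$w^2=(1+o(1))\Big(v^2+\frac{\beta G}{2\mu}\Big). \tag{9}$$

Since $\langle h,U\rangle=0$, mass conservation and (6) give $|m|\lesssim y^Cg=o(\nu)$.

It remains to estimate $h$. Let $\chi=\chi_0(z/y)$, with $\chi_0$ smooth, odd, and equal to $1$ on $[\frac12,\infty)$. Define

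$$\mathcal F=S(U+h)-S(U)-\langle S'(U),h\rangle,\qquad P=\tfrac12\langle i(\chi\partial_z+\tfrac12\chi_z)h,h\rangle .$$

The equation for $h$ gives

$$\dot{\mathcal F}=\langle S''(U)h-q,Z\rangle-\langle S''(U)h,\partial U\,b\rangle-\langle q,\partial U\,X\rangle .$$

Here $\partial U\,X=2w\chi\partial_zU+o(\nu)$ in $H^1$.

Let $\mathcal N$ be the primitive of $N$. The $z$-derivative of $\mathcal N(U+h)-\mathcal N(U)-N(U)\cdot h$ is $(N(U+h)-N(U))\cdot h_z+q\cdot U_z$. Integration by parts therefore gives

$$\dot P=-\langle q,\chi\partial_zU\rangle+O\big(\|h\|^2/y+(\bar Z+|b|)\|h\|\big).$$

The leading terms cancel in $\mathcal E=\mathcal F-2wP$. By coercivity $\mathcal E\asymp\|h\|^2$, and

$$|\dot{\mathcal E}|\le o(\nu)\|h\|^2+C\bar Z\|h\| .$$

Use $y$ as the independent variable. The Gronwall factor from $y'$ down to $y$ is at most $e^{\mu(y'-y)/2}$, and the decay of $\sqrt{G(y')}$ absorbs it. Also $\nu(y')\lesssim\nu(y)$. We obtain

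$$\|h\|\lesssim\sqrt G\,\big(v+(C_2n\nu)^n\big)\lesssim g\qquad\text{while }C_2n\nu\le\tfrac12, \tag{10}$$

where $C_2\ge C_0$. All bootstrap assumptions are improved, with constants independent of $n,v,D$.

*Step 3: the limit.* Take $n=1$, and translate time so that $y(0)$ is a fixed large number. The initial times tend to $-\infty$. The parameters are equi-Lipschitz, so we can pass to a limit in them and in $u_j$.

With $v=0$, (9) shows that $\frac d{dt}G^{-1/2}$ tends to a negative constant as $t\to-\infty$. Thus $\nu\asymp|t|^{-1}$ and $\dot y\sim-1/(\mu|t|)$. Also $\dot\theta=O(\nu^2+|m|)$ is integrable. With (10), this proves (a), and (a) determines the mass and the energy.

The parameters belonging to different $n$ differ by $O(g)$. For large $|t|$ we may therefore apply (10) with $n=\lfloor c|t|\rfloor$ and let $j\to\infty$. The error is $O(2^{-n})$, and $\|U_n\|_\kappa\lesssim1$. This proves (b). ∎

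### 3.2 Tails of a non-radiating solution

Suppose that $\|(u_j)_+\|_2\to0$. By (2), the limit has $u_+=0$.

**Proposition 2.** *For $\eta<5\mu/4$,*

$$\sup_{t\in\mathbb R}\|e^{\eta r}N(u(t))\|_1<\infty. \tag{11}$$

*If $\psi$ is smooth and supported in $\zeta_1\le|\zeta|\le\mu/2$, then for $\eta<\sqrt{\omega+\zeta_1^2}$,*

$$\sup_{t\in\mathbb R}\|e^{\eta r}\psi(D_z)u(t)\|_{L^2+L^8}<\infty. \tag{12}$$

**Proof.** Hölder's inequality and (3) give, for $\Omega\subset\{r>\rho\}$ and $\rho\ge1$,

$$\|N(u)\|_{L^{4/3}(\Omega)}\lesssim\rho^{-3/4}\|u\|_{L^2(\Omega)}^{5/4}. \tag{13}$$

*Step 1: decay outside cones.* We claim that for each $c\in(0,1)$ there is $\gamma'>0$ such that

$$\|u(t)\|_{L^2(x_1>c(t+2T))}\lesssim e^{-\gamma'T},\qquad t\ge-T,\quad T\ge1. \tag{14}$$

Use the time $s=t+2T\ge T$, and put $\epsilon(b)=\sup_{s\ge T}\|u\|_{L^2(x_1>bs)}$. Take $c/2\le b<b+d\le c$ and $n=\lfloor c'd^2T\rfloor\ge3$, with $c'$ small.

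Choose a partition $\pi_+(\xi_1)+\pi_-(\xi_1)=1$. We take $\pi_+$ supported in $2\xi_1\ge b+d/4$, $\pi_-$ supported in $2\xi_1\le b+3d/4$, and $|\pi_\pm^{(l)}|\le(Cn/d)^l$ for $l\le n+1$. Such cutoffs are repeated convolutions of step functions. Since $u_+=0$,

$$u(s)=\pi_-\Big[e^{i(s-T)\Delta}u|_{s=T}+i\!\int_T^s\! e^{i(s-s')\Delta}N\,ds'\Big]-i\pi_+\!\int_s^\infty\! e^{i(s-s')\Delta}N\,ds' .$$

For $\pi_-$ with $s'\le s$, and for $\pi_+$ with $s'\ge s$, we have

$$\big\|1_{x_1>(b+d)s}\,\pi_\mp e^{i(s-s')\Delta}\,1_{x_1<bs'}\big\|_{L^2\to L^2}\lesssim e^{-n}(T/s')^2 . \tag{15}$$

To prove this, note that on the supports

$$\ell:=x_1-x_1'-2\xi_1(s-s')\ge\ell_0:=d(s+s')/4 .$$

Extend $\pi_\mp$ to complex arguments by its Taylor polynomial of degree $n$, and shift the $\xi_1$ contour by $id$. The shifted operator has norm at most $e^{Cn-d\ell_0}$. The Stokes remainder has kernel bounded by

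$$Cd\,(Cn/d)^{n+1}\int_0^d\frac{\eta^n}{n!}e^{-\eta\ell}\,d\eta\le Cd\Big(\frac{Cn}{d\ell}\Big)^{n+1}.$$

By Schur's test its norm is $O\big((Cn/d\ell_0)^n\big)$. Since $d\ell_0\ge ns'/(4c'T)$, both bounds give (15).

Apply (15) to the parts of the datum and the source in $x_1<bs'$. The rest of the datum is exponentially small in $T$, by Proposition 1(b). For the rest of the source use (13) and the Strichartz estimate from $L^{8/5}_tL^{4/3}_x$. The result is

$$\epsilon(b+d)\le CTe^{-c''d^2T}+CT^{-1/8}\epsilon(b)^{5/4}.$$

One step from $b=c/2$ gives $\epsilon(3c/4)\le T^{-1/9}$ for large $T$.

Now set $\tau_l=\frac19(9/8)^l\log T$ and $d_l=(C_3\tau_l/T)^{1/2}$, with $C_3$ large. A step of size $d_l$ improves the bound $e^{-\tau_l}$ to $e^{-\tau_{l+1}}$. The $d_l$ grow geometrically, so their sum stays below $c/4$ until $\tau_l\asymp T$. This proves (14).

*Step 2: improving the rate.* Fix $\kappa'<\kappa<\mu$, and put $c_*=\gamma/\kappa$ with $\gamma$ from Proposition 1(b). Let $\vartheta(t,x_1)$ be a smooth cutoff equal to $1$ for $t\ge0$. For $t\le-1$ it rises from $0$ to $1$ across the layer $c_*|t|\le x_1\le c_*|t|+1$. Set

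$$\tilde u=\vartheta u,\qquad F=i\tilde u_t+\Delta\tilde u=-V\tilde u+F_0,\qquad\Theta=\Theta_{\eta,c}=e^{\eta(x_1-ct)} .$$

The commutator $F_0$ is supported in $t\le0$, and $u$ has $H^1$ norm $O(e^{-\kappa c_*|t|})$ on the layer. Hence $\Theta F_0$ is bounded in $L^1_tL^2_x$, uniformly for $\eta\le\kappa'$ and small $c>0$.

Fix any interval $(c_-,c_+)$ of such $c$, with $c_->0$. Suppose that

$$\Theta_{\eta,c}\tilde u\in L^\infty_tL^2_x\quad\text{for all }0<\eta<\eta_0,\ c\in(c_-,c_+). \tag{16}$$

By (14) and Proposition 1(b), this holds for some $\eta_0>0$. Varying $c$ shows that these norms decay exponentially in $|t|$.

Put $\eta_1=\min(5\eta_0/4,\kappa')$. In $x_1\ge1$ use the weighted form of (13). In $x_1\le1$ use the local $L^2_{t,x}$ bound on $N$. Together they give

$$\Theta F\in L^{8/5}_tL^{4/3}_x+L^1_tL^2_x\qquad(0<\eta<\eta_1).$$

For complex $\xi_1$ with $0<\operatorname{Im}\xi_1<\eta_0$, and with $\xi^2=\xi\cdot\xi$, Duhamel's formula reads

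$$\hat{\tilde u}(t,\xi)=\begin{cases}-i\int_{-\infty}^te^{-i(t-s)\xi^2}\hat F(s,\xi)\,ds,&2\operatorname{Re}\xi_1<c_+,\\[2pt] \ \ \,i\int_t^\infty e^{-i(t-s)\xi^2}\hat F(s,\xi)\,ds,&2\operatorname{Re}\xi_1>c_-.\end{cases}$$

The boundary terms vanish by (16). Both expressions are holomorphic in $\xi_1$ up to $\operatorname{Im}\xi_1<\eta_1$, as distributions in the other frequencies. By the identity theorem they agree on their overlap.

On the line $\operatorname{Im}\xi_1=\eta$, switch between them at $2\operatorname{Re}\xi_1=c$. This gives the Fourier transform of $\Theta\tilde u(t)$ in the form

$$\Theta\tilde u(t)=\int e^{i(t-s)\Delta}\,\mathcal M_{t-s}(\Theta F)(s)\,ds. \tag{17}$$

Up to a unimodular constant, $\mathcal M_\tau$ is the multiplier $1_{(2\xi_1-c)\tau<0}\,e^{(2\xi_1-c)\eta\tau}$, with $\xi_1$ now real. It is a modulated Riesz projection composed with a Poisson kernel. So it is uniformly bounded on every $L^p$, $1<p<\infty$.

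The Strichartz estimate bounds the right side of (17) in $L^2$, locally uniformly in $\eta$. By Paley–Wiener, (16) holds with $\eta_1$ in place of $\eta_0$. Iterating, we obtain (16) and (17) for all $\eta<\kappa'$ and all small $c>0$.

*Step 3: uniformity in $c$.* Put $\mathcal Y=\sup_t\|\Theta\tilde u(t)\|_{L^2+L^8}$, which is finite. Split $V\tilde u$ in (17) at $r=\rho$.

- For $|t-s|\ge1$ use the $L^{8/7}\to L^8$ bound $|t-s|^{-9/8}$.
- For $|t-s|\le1$ and $r>\rho$ use the $L^{4/3}\to L^4$ bound $|t-s|^{-3/4}$.
- For $|t-s|\le1$ and $r<\rho$, and for $F_0$, use the $L^2$ bound.

On the part of $\operatorname{supp}\vartheta$ with $r<\rho$, the weight is bounded independently of $c$. Hence

$$\mathcal Y\le C_\rho+C\sup_t\|V\|_{(L^{4/3}\cap L^4)(r>\rho)}\,\mathcal Y .$$

By (3), the last term is absorbed for large $\rho$. Let $c\to0$, restore $(1-\vartheta)u$ using Proposition 1(b), and rotate the $x_1$ direction. We get $\sup_t\|e^{\eta r}u\|_{L^2+L^8}<\infty$ for every $\eta<\mu$.

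Place the weight on $|u|^{5/4}$ and use (3). Then $e^{\eta r}N$ is bounded in $(L^1\cap L^{4/3})(r>1)$ for $\eta<5\mu/4$. This proves (11).

Finally, apply Steps 2 and 3 to $\psi(D_z)u$. Its source $\psi(D_z)N$ is now known to have the required weighted bounds, so no iteration or absorption is needed. Proposition 1(b) supplies the past rate $\min_{\operatorname{supp}\psi}k$ in place of $\kappa$. Letting $\kappa\uparrow\mu$ proves (12). ∎

### 3.3 The threshold collision must radiate

We first show that fragments of small mass disperse on average.

**Lemma.** *Let $W$ range over solutions in $X_L$ with a fixed $H^1$ bound and mass at most $m_1$. For every $\ell$, uniformly in $W$,*

$$\frac1T\int_0^T\!\!\int_{|x|<\ell}|W|^4\to0\qquad(T\to\infty).$$

**Proof.** Put $\varrho=|W|^2$, $j=2\operatorname{Im}\bar W\nabla W$ and $\Pi=-|W|^4+\frac43|W|^6$. Then

$$\varrho_t+\operatorname{div}j=0,\qquad\partial_tj_k+\partial_l\big(4\operatorname{Re}\partial_k\bar W\partial_lW+\delta_{kl}\Pi\big)=\partial_k\Delta\varrho .$$

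For large $\rho$, let $\chi(z)$ be a smooth even cutoff, equal to $1$ for $|z|\le\rho^2$ and $0$ for $|z|\ge\rho^2+1$. Put $\Phi(z)=\rho^{-2}\int_0^z\chi^2*\chi^2$. Then $|\Phi|\lesssim\rho^2$, $\Phi'\lesssim1$, and the higher derivatives are $O(\rho^{-2})$.

Let $\alpha(r)$ be convex, equal to $r^2/2$ for $r\le\rho$, with $|\nabla^l\alpha|\lesssim\rho^{2-l}$ for $l\ge1$. Define

$$\mathcal I=\iint\varrho(x')\big[\Phi'(z-z')\nabla\alpha(x)\cdot j(x)+\Phi(z-z')j_z(x)\big]dx\,dx'=O(\rho^2).$$

In $\dot{\mathcal I}$, the terms containing $\Phi''$ or higher derivatives of $\Phi$ or $\nabla^2\alpha$ are $O(1/\rho)$. By (3), so are the nonlinear terms in $r>\rho/2$. Therefore

$$\dot{\mathcal I}\ge\iint\Phi'(z-z')\Big[\varrho(x')\big(4|W_z|^2+4\cdot1_{r<\rho}|\nabla_\perp W|^2+3\Pi\big)(x)-j_z(x')j_z(x)\Big]-\frac C\rho .$$

Expand the convolution, and put $m(s)=\int\chi^2(z-s)\varrho$ and $\xi(s)=\int\chi^2(z-s)j_z/(2m(s))$. The current term replaces $W$ by $e^{-i\xi(s)z}W$ in the kinetic energy.

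Let $W_s\in X_L$ be $\chi(z-s)e^{-i\xi(s)z}W$, cut off smoothly between $r=\rho/2$ and $r=\rho$. The errors at the axial edges contribute $O(\rho^{-2})$ after averaging in $s$. The radial errors contribute $O(1/\rho)$. By (4),

$$\dot{\mathcal I}+\frac C\rho\ge\frac4{\rho^2}\int m(s)K(W_s)\,ds\gtrsim\frac1{\rho^2}\int m(s)\|W_s\|_4^4\,ds\gtrsim\Big(\int_{|x|<\ell}|W|^4\Big)^3 .$$

The last step keeps $|s|\le\rho^2/2$ and interpolates between $L^2$ and $L^6$. Integrate in time, then let $T\to\infty$ and $\rho\to\infty$. ∎

Choose a smooth $\phi\ge0$, compactly supported in $J$, with $\int\phi=1$. We measure the tail of $u$ near height $z$ by

$$\Gamma(t,z)=e^{-i\omega t}\int\frac{\phi(\zeta)}{A_Q(\zeta)}\int N(u(t,x'))\,e^{x_1'\sqrt{\omega+\zeta^2}+i\zeta(z-z')}\,dx'\,d\zeta .$$

Its kernel is $O(e^{6\mu r'/5}\langle z-z'\rangle^{-2})$. By (11), $\Gamma$ is bounded and passes to weak limits of axial translates of $u$. Along a sequence $\lambda\to\infty$, let $B(\tau)$ be a weak-* limit of $\Gamma(\lambda\tau,y(-\lambda))$ in $L^\infty(\mathbb R)$.

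**Upper bound: $|B|\le1$ for almost every $\tau>0$.** Let $W$ be a solution obtained as a weak limit of $u(t_k+\cdot,\cdot+z_ke_z)$, with $z_k\to\infty$.

If its mass is at most $m_1$, the lemma shows that the long-time average of its tail measurement $|\Gamma|$ is small, uniformly in $W$.

Suppose its mass exceeds $m_1$. By evenness there is a mirror profile at $-z_k$. At each time, mass and energy decouple between these two profiles and the remainder, by the Brezis–Lieb lemma. The remainder has mass less than $M_L$, hence nonnegative energy. Thus $E(W)\le e(M)$ and $\|W\|_2^2\le M$.

Since $e(m)\ge(m/M)e(M)$, it follows that $W(t)$ is a minimizer of mass $M$ at every time. By the choice of $Q$, its tail measurement has modulus at most $1$.

By compactness, for every $\epsilon>0$ there is $T$ such that

$$\frac1T\int_t^{t+T}|\Gamma(s,z)|\,ds\le1+\epsilon$$

for all large $t$ and $z$. This proves the bound.

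**Analyticity.** Let $\Xi(\sigma,\zeta)$ be smooth and compactly supported in $\{-\omega/2<\sigma<0,\ \zeta\in J\}$. The function

$$\Psi=\iint\Xi(\sigma,\zeta)\,e^{-i(\omega+\sigma)t-i\zeta z+x_1\sqrt{\omega+\sigma+\zeta^2}}\,d\sigma\,d\zeta$$

solves $-i\Psi_t+\Delta\Psi=0$ and decays rapidly in $(t,z)$.

Split $\Xi$ into pieces of narrow support in $\zeta$. Because $\sigma<0$, (12) gives for each piece a decay rate of $\psi(D_z)u$ larger than the growth rate of $\Psi$. Integration by parts in (1) is therefore justified, and

$$\iint N(u)\,\Psi\,dx\,dt=0 .$$

Take $\Xi=\lambda\chi(\lambda\sigma)\phi(\zeta)A_Q(\zeta)^{-1}e^{i\zeta y(-\lambda)}$, with $\chi\in C_c^\infty(-\infty,0)$. Expanding the square root in $\sigma=O(1/\lambda)$ and using (11) gives

$$\int\hat\chi(t/\lambda)\,\Gamma(t,y(-\lambda))\,dt=O(1),\qquad\hat\chi(\tau)=\int\chi(\sigma)e^{-i\sigma\tau}d\sigma .$$

Divide by $\lambda$ to get $\int\hat\chi B=0$. So $B$ has spectrum in $[0,\infty)$, and is the boundary value of a bounded holomorphic function in the upper half-plane.

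**The contradiction.** For $\tau<0$, Proposition 1(a) gives $y(\lambda\tau)-y(-\lambda)\to\mu^{-1}\log(-\tau)$. Hence

$$B(\tau)=e^{i\theta_\infty}\int\phi(\zeta)\,e^{-i\zeta\log(-\tau)/\mu}\,d\zeta .$$

The right side also extends boundedly and holomorphically to the upper half-plane. Two such functions that agree on a boundary interval coincide. On reaching $\tau>0$ through that half-plane, $\log(-\tau)$ becomes $\log\tau-i\pi$. Therefore $B$ is continuous near $\tau=1$, and

$$|B(1)|=\int\phi(\zeta)\,e^{-\pi\zeta/\mu}\,d\zeta>1,$$

because $J\subset(-\infty,0)$. This contradicts the upper bound and proves statement 1.

### 3.4 Permanent fusion

Let $u$ now be a solution as in the theorem, with $\|u_+\|_2^2\ge\delta$. Its mass and energy are $2M+o(1)$ and $2e(M)+o(1)$ as $v_c\to0$.

Put $u^b(t)=u(t)-e^{it\Delta}u_+$. The free wave tends to zero in $L^4\cap L^6$, and $e^{-it\Delta}u^b\rightharpoonup0$ in $H^1$. Given $\epsilon>0$, we thus have for small $v_c$ and all large $t$

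$$\|u^b\|_2^2\le2M-\delta/2,\qquad E(u^b)\le2e(M)+\epsilon. \tag{18}$$

Choose mirror-image cutoffs $\chi_\pm(z/\rho)$ with $\chi_+^2+\chi_-^2=1$, varying only in $|z|<\rho$. Each $\chi_\pm u^b$ has mass at most $M-\delta/4$. Localizing the energy gives

$$E(u^b)\ge2\Big(1-\frac\delta{4M}\Big)e(M)-\frac C{\rho^2}-\frac14\int_{|z|<\rho}|u^b|^4 .$$

For large $\rho$ and small $\epsilon$, comparison with (18) bounds $\int_{|z|<\rho}|u|^4$ below at all large times. By (3) and interpolation, the mass in a fixed ball is bounded below. This is statement 2, after decreasing $\delta$ there.

Finally, suppose a limit $W$ in statement 3 had mass above $m_1$. It is also a weak limit of the translates of $u^b$. Remove $W$ and its mirror image from $u^b$. The remainder has mass below $M_L$, so its energy is nonnegative. By (18),

$$\|W\|_2^2\le M-\delta/4,\qquad E(W)\le e(M)+\epsilon/2 .$$

For small $\epsilon$ this contradicts $e(m)\ge(m/M)e(M)$. Hence $\|W\|_2^2\le m_1<m_*$, and the theorem is proved. ∎

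## 4. Summary

We have proved the low-velocity coalescence reported numerically in [1], for an explicit range of masses. Below a positive critical velocity, two equal in-phase bullets radiate a fixed mass and never separate again, however large their initial distance. In the variables of [1], the range is $p_{\rm crit}<p<1.126\,p_{\rm crit}$, where $p_{\rm crit}$ is the exact threshold for negative energy.

The result is unconditional for almost every such mass when $L=0$ or $L$ is large. For the remaining charges, including the case $L=1$ of [1], regularity of the mass is a hypothesis that we have not verified. Larger masses are not covered. If there are several minimizers, the theorem concerns the one selected in Section 2.

The proof does not give a numerical value of $v_c$. It treats coaxial symmetric collisions, so it says nothing about azimuthal stability. It also does not assert that the fused core is periodic in time.
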